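\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Strict $g$-convexity by translating slopes]{Strict $g$-convexity for generated Jacobian equations by translating slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Rankin's theorem that Aleksandrov solutions of the second boundary value problem for generated Jacobian equations are strictly $g$-convex. We assume a $C^3$ generating function obeying the Loeper maximum principle, a right-hand side between two positive constants, and a $g^*$-convex target. The theorem's remaining hypothesis, that the source is compactly contained in a $g$-convex domain, turns out to be unnecessary. The proof is a packing argument. If a support touches the solution twice, then the image of a low section contains arbitrarily many disjoint translates of a set whose measure is comparable to that of the section.
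\end{abstract}

\maketitle

\section{Introduction}

Strict $g$-convexity is the first step in the regularity theory for weak solutions of generated Jacobian equations (GJEs). In this article we give an elementary proof of the strict $g$-convexity theorem of Rankin \cite[Theorem 1]{Rankin}, and remove its hypothesis on the source domain.

The problem in question is
\begin{equation}\label{eq:gje}
 \lambda\le \det DY(\cdot,u,Du)\le\Lambda\ \text{ in }\Omega,\qquad Y(\cdot,u,Du)(\Omega)=\Omega^*,
\end{equation}
understood in the sense of Aleksandrov. Here $\lambda,\Lambda$ are positive constants and $Y$ is determined by a generating function $g$, in the framework of Trudinger \cite{Trudinger14}. The choice $g=x\cdot y-z$ gives the Monge--Amp\`ere equation, and $g=c(x,y)-z$ gives the equations of optimal transport.

For the Monge--Amp\`ere equation Caffarelli \cite{Caffarelli90,Caffarelli92} proved that solutions are strictly convex when $\Omega^*$ is convex. For costs satisfying the condition A3w, or a synthetic form of it such as Loeper's maximum principle \cite{Loeper09}, versions of his theorem are due to Figalli, Kim and McCann \cite{FKM13}, Guillen and Kitagawa \cite{GK15}, V\'etois \cite{Vetois15}, and Chen and Wang \cite{ChenWang16}. The squared distance on closed manifolds is treated in the recent preprint \cite{OpenAI26}.

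For GJEs, Guillen and Kitagawa \cite{GK17} proved strict $g$-convexity when both source and target lie compactly inside larger domains with convexity properties. They allow $C^2$ generating functions, so their theorem is not contained in ours. Rankin \cite{Rankin}, following Chen and Wang, takes $g\in C^3$ and needs a larger domain only for the source. He normalises the generating function, estimates the $Y$-mapping of $g$-cones from above and below, deduces Aleksandrov type estimates using minimum ellipsoids, and then excludes interior and boundary extreme points of the contact set by separate arguments.

Our proof has none of these steps. Beyond calculus, it uses only the inverse function theorem and Gr\"onwall's inequality. We sketch it for the Monge--Amp\`ere equation. Suppose $u\ge0$ and $G=\{u=0\}$ contains two points of $\Omega$. Put the origin at a point of $\Omega$ in the relative interior of $\conv G$, and let $S_h=\{u<h\}$. For small fixed $\delta,\epsilon$ the set of slopes $A=\epsilon\,\partial u(\delta S_h)$ has measure at least $c|S_h|$. By convexity each $\eta\in A$ satisfies
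\[ \eta\cdot x\le \tfrac14(u(x)+h)\ \text{ on }\overline\Omega,\qquad |\eta\cdot x|\le \tfrac14h\ \text{ on }G. \]
Thus $A$ lies in a slab of width $O(h)$. Since $\Omega^*$ is convex, for a suitable vector $e$ and small $h$ the translates $A+khe$, $1\le k\le N$, are disjoint subsets of $\Omega^*$. If $\eta+khe\in\partial u(x)$ and $a$ is a point of $G$ nearest to $x$, then
\[ u(x)\le(\eta+khe)\cdot(x-a)\le \tfrac14u(x)+\tfrac12h+Nh|e|\dist(x,G). \]
For small $h$ this forces $x\in S_h$. Hence $Nc|S_h|\le\Lambda|S_h|$, which is false for large $N$.

The closest earlier argument we know is that of Figalli and Jhaveri \cite{FJ23}, which builds on Jhaveri and Savin \cite{JS22}. For the quadratic cost, they too reach a contradiction by counting disjoint subsets of the image of a section. They obtain these subsets from a cone, after tilting at an exposed point and normalising by John's lemma. Obtaining them by translation makes those operations unnecessary, and this is why the argument above carries over to GJEs with little change. Bounding the slopes on a contracted section is a standard device from Caffarelli's theory.

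Section \ref{sec:g} contains the definitions and the statement of the theorem. Section \ref{sec:qq} puts the Loeper maximum principle in quantitative form, and Section \ref{sec:dil} uses this to contract sections. The theorem is proved in Section \ref{sec:strict}. The application to global regularity in \cite[Section 8]{Rankin} uses only the statement of the theorem, and we do not revisit it.

\section{Generating functions and $g$-convex functions}\label{sec:g}

We work with the definitions of \cite{Rankin}.

\begin{definition}
We call $g$ a generating function if it has the four properties below.
\end{definition}

\textbf{A0.} $g\in C^3(\overline\Gamma)$, where $\Gamma=\{(x,y,z);x\in U,\ y\in V,\ z\in I_{x,y}\}$ is a bounded domain, $U,V\subset\mathbf R^n$ are domains, and each $I_{x,y}$ is an open interval. A fixed open interval $J$ is contained in $g(x,y,I_{x,y})$ for all $x\in U$, $y\in V$.

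\textbf{A1.} For fixed $x$ the map $(y,z)\mapsto(g,g_x)(x,y,z)$ is injective.

\textbf{A1$^*$.} For fixed $(y,z)$ the map $x\mapsto Q(x,y,z):=-\frac{g_y}{g_z}(x,y,z)$ is injective.

\textbf{A2.} On $\overline\Gamma$ we have $g_z<0$ and $\det E\ne0$, where $E_{ij}=g_{x_iy_j}-g_{x_iz}g_{y_j}/g_z$.

\medskip
By compactness $|g_z|$ and $|\det E|$ lie between positive constants, and $E^{-1}$ is bounded. The dual generating function $g^*$ is defined on $U\times V\times J$ by $g(x,y,g^*(x,y,s))=s$. Differentiation gives
\begin{equation}\label{eq:derivs}
 g^*_y=Q,\qquad \partial_{x_i}Q_j=-E_{ij}/g_z .
\end{equation}

\begin{definition}
Let $\Omega\subset U$ be a domain and $u:\Omega\to\mathbf R$. A support of $u$ at $\xi\in\Omega$ is a function $g(\cdot,y,z)$, with $y\in V$ and $z\in\bigcap_{x\in\Omega}I_{x,y}$, which is at most $u$ on $\Omega$ and equals $u$ at $\xi$. We say $u$ is $g$-convex if it has a support at every point and all its supports map $\overline\Omega$ into $J$. It is strictly $g$-convex if, in addition, each $\xi\in\Omega$ has a support which meets $u$ at no other point of $\Omega$.
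\end{definition}

We write $Yu(\xi)$ for the set of $y$ occurring in supports at $\xi$. For $\xi\in\Omega$ and $y\in V$ put
\[ P_\xi(y)=g_x\big(\xi,y,g^*(\xi,y,u(\xi))\big). \]

\begin{definition}
A set $\Omega^*\subset V$ is $g^*$-convex with respect to $u$ if $P_\xi(\Omega^*)$ is convex for every $\xi\in\Omega$.
\end{definition}

\textbf{The Loeper maximum principle (LMP).} Let $\xi\in U$ and $s\in J$. Let $\{y_t\}_{t\in[0,1]}\subset V$ be a curve along which $g_x(\xi,y_t,g^*(\xi,y_t,s))$ is affine in $t$. Then for every $x\in U$ and $t\in[0,1]$
\[ g(x,y_t,g^*(\xi,y_t,s))\le\max_{i=0,1}\,g(x,y_i,g^*(\xi,y_i,s)). \]

As in \cite{Rankin}, the inequality is required at every $x\in U$. In particular the functions $g(\cdot,y,g^*(\xi,y,s))$ are understood to be defined throughout $U$, that is, $g^*(\xi,y,s)\in I_{x,y}$.

We can now state the result. We write $|\cdot|$ for Lebesgue outer measure.

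\begin{theorem}\label{thm:main}
Let $g$ be a generating function satisfying LMP, let $\Omega\subset U$ be a domain, and let $\lambda,\Lambda>0$. Suppose $u:\Omega\to\mathbf R$ is $g$-convex and
\begin{equation}\label{eq:pinch}
 \lambda|D|\le|Yu(D)|\le\Lambda|D|\quad\text{for every open }D\subset\Omega.
\end{equation}
If $\Omega^*:=Yu(\Omega)$ is $g^*$-convex with respect to $u$, then each support of $u$ meets $u$ at exactly one point of $\Omega$. In particular $u$ is strictly $g$-convex.
\end{theorem}

This contains \cite[Theorem 1]{Rankin}, which assumes in addition that $\overline\Omega\subset U$ and that $Q(U,y,z)$ is convex for every support $g(\cdot,y,z)$.

From now on $g$ and $u$ are as in Theorem \ref{thm:main}. The supports of $u$ are equicontinuous on $\overline\Omega$ and have uniformly bounded gradients. So $u$, their supremum, is locally Lipschitz in $\Omega$ and extends continuously to $\overline\Omega$. We write $a_\pm=\max\{\pm a,0\}$. The positive constants $c,C$ may change from line to line. They may depend on the data and on objects we have fixed, such as a ball or a base point, but not on variable points and slopes.

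\section{Quantitative quasiconvexity}\label{sec:qq}

Let $\xi\in\Omega$. By A1 and \eqref{eq:derivs}, $P_\xi$ is injective with Jacobian matrix $E$. It is therefore a diffeomorphism of $V$ onto an open set. Denote its inverse by $y(p)$, put $z(p)=g^*(\xi,y(p),u(\xi))$, and define
\[ \phi_{\xi,p}=g(\cdot,y(p),z(p)). \]
This function has value $u(\xi)$ and gradient $p$ at $\xi$. Every support at $\xi$ has this form, with $p\in P_\xi(\Omega^*)$. The first and second derivatives of $y(p)$ and $z(p)$ are bounded in terms of $g$, and by \eqref{eq:derivs}
\begin{equation}\label{eq:Dp}
 D_p\phi_{\xi,p}(x)\cdot v=-g_z(x,y,z)\,\big[Q(x,y,z)-Q(\xi,y,z)\big]\cdot E^{-1}(\xi,y,z)v,
\end{equation}
where $(y,z)=(y(p),z(p))$.

The next lemma is our only use of LMP, and its ideas are not new. The upper bound is a form of Guillen and Kitagawa's quantitative quasiconvexity \cite{GK15,GK17}, which Jeong \cite{Jeong20} derived from LMP for cost functions. The route through the differential inequality \eqref{eq:ode} is that of \cite{Trudinger14}, \cite[Section 9]{GK17} and \cite[Appendix A]{Rankin}. We obtain \eqref{eq:ode} directly, without passing through A3w.

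\begin{lemma}\label{lem:qq}
Fix a ball $B\subset\subset\Omega$. There is $M\ge1$ such that for all $\xi\in B$, $x\in\Omega$ and $p_0,p_1\in P_\xi(\Omega^*)$, the function
\[ f(t)=\phi_{\xi,(1-t)p_0+tp_1}(x)-\phi_{\xi,p_0}(x) \]
satisfies
\begin{equation}\label{eq:qq}
 -Mt\,[f'(0)]_-\le f(t)\le Mt\,[f(1)]_+\qquad\text{for }0\le t\le1.
\end{equation}
\end{lemma}

\begin{proof}
The function $f$ is well defined because $P_\xi(\Omega^*)$ is convex. We may assume $x\neq\xi$. Set $F(p)=\phi_{\xi,p}(x)$ on the open set $P_\xi(V)$. We first show
\begin{equation}\label{eq:hess}
 |D^2F|\le C|DF|.
\end{equation}
The maps $Q(\cdot,y,z)$ have uniformly bounded second derivatives, and their Jacobian matrices have uniformly bounded inverses. By the inverse function theorem there are $r,c>0$, depending only on $g$ and $\dist(B,\partial\Omega)$, such that $B_r(\xi)\subset\Omega$ and, for $\rho\le r$, the image of $B_\rho(\xi)$ contains the ball of radius $c\rho$ about $Q(\xi,y,z)$. Take $\rho=\min\{r,|x-\xi|\}$. As $x\notin B_\rho(\xi)$, A1$^*$ gives $|Q(x,y,z)-Q(\xi,y,z)|\ge c\rho$. So $|DF|\ge c\rho$ by \eqref{eq:Dp}. On the other hand $x'\mapsto D^2_p\phi_{\xi,p}(x')$ is bounded, has bounded gradient, and vanishes at $\xi$. So $|D^2F|\le C\rho$, and \eqref{eq:hess} follows.

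By LMP the restriction of $F$ to a line has no strict local maximum. Hence $D^2F(\tau,\tau)\ge0$ whenever $\tau\perp DF$. At a point of the segment from $p_0$ to $p_1$, split $v=p_1-p_0$ as $\tau+\sigma$, with $\tau\perp DF$ and $\sigma$ parallel to $DF$. Then
\[ f''=D^2F(\tau,\tau)+D^2F(\sigma,v+\tau)\ge-C|DF||\sigma||v|=-C|v||f'|. \]
Since $|v|\le2\sup|g_x|$, there is a uniform constant $K$ with
\begin{equation}\label{eq:ode}
 f''\ge-K|f'|.
\end{equation}

Thus $e^{Kt}f'$ is nondecreasing on intervals where $f'>0$, and $e^{-Kt}f'$ is nondecreasing on intervals where $f'<0$. Put $M=e^K$. If $f'(t)<0$, it follows that $f'<0$ on $[0,t]$ and $f'(t)\ge Mf'(0)$. Integrating gives the lower bound in \eqref{eq:qq}. For the upper bound we may suppose $f(t)>0$. Then $f'(s)=f(t)/t$ for some $s\in(0,t)$, so $f'\ge f(t)/(Mt)$ on $[t,1]$. Therefore
\[ f(1)\ge f(t)+(1-t)\frac{f(t)}{Mt}\ge\frac{f(t)}{Mt}.\qedhere \]
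\end{proof}

\section{Contracting sections}\label{sec:dil}

Fix a support $g_0=g(\cdot,y_0,z_0)$ of $u$ and set
\[ w=u-g_0\ge0,\qquad G=\{x\in\overline\Omega;w(x)=0\},\qquad q=Q(\cdot,y_0,z_0). \]
The map $q$ is continuous on $\overline\Omega$. By A1$^*$ and \eqref{eq:derivs} its restriction to $\Omega$ is a diffeomorphism onto an open set, and changes measures by bounded factors. We write $q^{-1}$ for the inverse of this restriction.

For $\psi=\phi_{\xi,p}-g_0$, we call the gradient of $\psi$ at $\xi$ in the coordinates $q$ its \emph{slope}. By \eqref{eq:derivs} the slope is
\begin{equation}\label{eq:slope}
 \eta=-(g_zE^{-1})(\xi,y_0,z_0)\,\big(p-Dg_0(\xi)\big).
\end{equation}
Lemma \ref{lem:qq} lets us compare $\psi$ with the affine function of $q$ having this slope.

\begin{lemma}\label{lem:lin}
Fix a ball $B\subset\subset\Omega$. Let $\xi\in B$ and $p\in P_\xi(\Omega^*)$. Let $\eta$ be the slope of $\psi=\phi_{\xi,p}-g_0$, and put $\ell=\eta\cdot(q-q(\xi))$. Then on $\overline\Omega$
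\begin{equation}\label{eq:lin}
 \ell\le C\big(\psi_++w(\xi)\big),\qquad \psi\ge-C\big(\ell_-+w(\xi)\big).
\end{equation}
\end{lemma}

\begin{proof}
By continuity it is enough to consider $x\in\Omega$. Take $p_0=P_\xi(y_0)$ and $p_1=p$ in Lemma \ref{lem:qq}. Letting $t\to0$ in the upper bound and taking $t=1$ in the lower bound gives
\[ f'(0)\le M[f(1)]_+,\qquad f(1)\ge-M[f'(0)]_-. \]
Now $\phi_{\xi,p_0}=g(\cdot,y_0,z')$ for some $z'$, and this function exceeds $g_0$ by $w(\xi)$ at $\xi$. So $|z'-z_0|\le Cw(\xi)$. Replacing $z'$ by $z_0$ in $f(1)$, and in \eqref{eq:Dp} with $v=p-g_x(\xi,y_0,z')$, we find
\[ f(1)=\psi(x)+O(w(\xi)),\qquad f'(0)=\frac{g_z(x,y_0,z_0)}{g_z(\xi,y_0,z_0)}\,\ell(x)+O(w(\xi)). \]
The quotient lies between positive constants, so \eqref{eq:lin} follows.
\end{proof}

The sections $\{w<h\}$ are not known to be convex in any coordinates. The following lemma is a sufficient substitute.

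\begin{lemma}\label{lem:dil}
Fix $x_0\in G\cap\Omega$. There is $\delta\in(0,\frac12]$ such that
\[ Tx=q^{-1}\big((1-\delta)q(x_0)+\delta q(x)\big) \]
defines a map $T:\overline\Omega\to\Omega$, and for every $x\in\overline\Omega$:
\begin{enumerate}
\item $w(Tx)\le Cw(x)$;
\item each support $\phi$ at $Tx$ satisfies $\phi(x_0)\ge u(x_0)-Cw(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B\subset\subset\Omega$ be a ball about $x_0$. Since $q(B)$ is open and $q$ is bounded, we can choose $\delta\in(0,\frac12]$ so that
\[ x_\theta=q^{-1}\big((1-\theta)q(x_0)+\theta q(x)\big) \]
is defined and lies in $B$ for all $x\in\overline\Omega$ and $\theta\in[0,\delta]$. The function $\omega(\theta)=w(x_\theta)$ is Lipschitz, and $\omega(0)=0$.

Let $\phi$ be any support at $\xi=x_\theta$. Apply Lemma \ref{lem:lin} to $\psi=\phi-g_0$, and put $m=\eta\cdot(q(x)-q(x_0))$. Then $\ell(x)=(1-\theta)m$ and $\ell(x_0)=-\theta m$. Because $\psi_+\le w$, the first inequality in \eqref{eq:lin} gives
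\begin{equation}\label{eq:m}
 m\le C\big(w(x)+\omega(\theta)\big).
\end{equation}
The function $t\mapsto\psi(x_t)$ touches $\omega$ from below at $\theta$ and has derivative $m$ there. So $\omega'\le C(w(x)+\omega)$ almost everywhere, and Gr\"onwall's inequality gives (1).

Now take $\theta=\delta$. By \eqref{eq:m} and (1) we have $\ell(x_0)\ge-Cw(x)$ and $w(\xi)\le Cw(x)$. The second inequality in \eqref{eq:lin}, evaluated at $x_0$, gives (2).
\end{proof}

\section{Strict convexity assuming a $g^*$-convex target}\label{sec:strict}

\begin{proof}[Proof (Theorem \ref{thm:main}).]
We keep the notation of Section \ref{sec:dil} and suppose that $G$ contains two points of $\Omega$. For $h>0$ let
\[ S_h=\{x\in\Omega;w(x)<h\}. \]
This set is bounded, open and nonempty, so $0<|S_h|<\infty$. No constant below depends on $h$, or on the integer $N$ in Step 3.

\medskip
\noindent\textit{Step 1. Choice of a base point.}
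Choose $a_0,\dots,a_j\in G$, with $a_0\in\Omega$, whose images under $q$ are the vertices of a simplex with the same affine hull as $q(G)$. By Lemma \ref{lem:dil}(1), from any point of $G\cap\Omega$ we may move some positive fraction of the way towards any point of $G$, in the coordinates $q$, and arrive in $G\cap\Omega$. Start at $a_0$ and move towards $a_1,\dots,a_j$ in turn. We reach $x_0\in G\cap\Omega$ with $q(x_0)$ in the relative interior of the simplex.

Subtract a constant from $q$ so that $q(x_0)=0$. Then $-c\,q(G)\subset\conv q(G)$ for some $c>0$, and so
\begin{equation}\label{eq:sym}
 \max_G|\eta\cdot q|\le C\max_G\,\eta\cdot q\qquad\text{for all }\eta\in\mathbf R^n.
\end{equation}
Fix also $x_1\in G\cap\Omega$ different from $x_0$, so that $q(x_1)\ne0$.

For $y\in V$ let $H(y)$ be the slope \eqref{eq:slope} with $\xi=x_0$ and $p=P_{x_0}(y)$. The map $H$ is $P_{x_0}$ followed by an invertible affine map. So it changes measures by bounded factors, and $W:=H(\Omega^*)$ is a convex set of positive measure containing $H(y_0)=0$. For $\eta=H(y)\in W$ write
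\[ \psi_\eta=g\big(\cdot,y,g^*(x_0,y,u(x_0))\big)-g_0. \]
Since $w(x_0)=0$ and $\psi_0=0$, Lemmas \ref{lem:qq} and \ref{lem:lin} show that on $\overline\Omega$, for $0\le t\le1$,
\begin{equation}\label{eq:three}
 \eta\cdot q\le C[\psi_\eta]_+,\qquad -Ct|\eta\cdot q|\le\psi_{t\eta}\le Ct[\psi_\eta]_+.
\end{equation}

\medskip
\noindent\textit{Step 2. A large set of slopes in a thin slab.}
Let $A_h$ be the set of $\eta\in\frac12W$ such that
\begin{equation}\label{eq:A}
 \psi_\eta\le\frac{w+h}4\ \text{ on }\overline\Omega,\qquad
 \psi_\eta\ge-\frac h4\ \text{ on }G,\qquad
 |\eta\cdot q(x_1)|\le\frac h4 .
\end{equation}
It is relatively closed in a convex set, hence measurable. We claim
\begin{equation}\label{eq:lower}
 |A_h|\ge c|S_h|.
\end{equation}

Let $T$ be the map given by Lemma \ref{lem:dil} for $x_0$. Take $y\in Yu(T(S_h))$, with corresponding support $g(\cdot,y,z)$, and put $\eta=H(y)$. By Lemma \ref{lem:dil}(2) this support is within $Ch$ of $u$ at $x_0$. So $|z-g^*(x_0,y,u(x_0))|\le Ch$, and therefore
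\[ \psi_\eta\le g(\cdot,y,z)-g_0+Ch\le w+Ch\quad\text{on }\overline\Omega. \]
The first inequality in \eqref{eq:three}, together with \eqref{eq:sym}, gives $|\eta\cdot q|\le Ch$ on $G$. The other two then show that $\epsilon\eta\in A_h$, for a small fixed $\epsilon\in(0,\frac12]$. The set $T(S_h)$ is open, and $T$ is dilation by $\delta$ in the coordinates $q$. So by \eqref{eq:pinch}
\[ |A_h|\ge c\epsilon^n|Yu(T(S_h))|\ge c\lambda\epsilon^n\delta^n|S_h|, \]
which proves \eqref{eq:lower}.

\medskip
\noindent\textit{Step 3. Translating the slopes.}
Since $W$ lies in no hyperplane, there is $e\in\mathbf R^n$ with $|e\cdot q(x_1)|=1$ and $te\in W$ for all small $t>0$. Fix a positive integer $N$. The sets
\[ A_h+khe,\qquad k=1,\dots,N, \]
are disjoint by the last condition in \eqref{eq:A}. For small $h$ they lie in $\frac12W+\frac12W=W$. We claim that, for $h$ small depending on $N$,
\begin{equation}\label{eq:pack}
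 A_h+khe\subset H(Yu(S_h)),\qquad k=1,\dots,N.
\end{equation}

Let $\eta\in A_h$. As $\eta+khe\in W$, there is a support $g(\cdot,y,z)$ at some $x\in\Omega$ with $H(y)=\eta+khe$. We must show $w(x)<h$. Write
\[ g(\cdot,y,z)=g_0+\psi_\eta+d. \]

We first estimate the oscillation of $d$. As the slope runs along the segment from $\eta$ to $\eta+khe$, the parameters in $V\times\mathbf R$ of the function $g_0+\psi_\eta$ trace a curve of length at most $CNh$. This curve ends at $(y,z')$, where $z'=g^*(x_0,y,u(x_0))$. Hence, using \eqref{eq:A},
\[ g(x,y,z')\le g_0(x)+\psi_\eta(x)+CNh\le u(x)+CNh=g(x,y,z)+CNh. \]
Also $g(x_0,y,z)\le u(x_0)=g(x_0,y,z')$. These two inequalities give $0\le z-z'\le CNh$. So we may continue the curve from $(y,z')$ to $(y,z)$, keeping its length at most $CNh$. Integrating $(g_y,g_z)$ along it yields
\begin{equation}\label{eq:osc}
 |d(x)-d(a)|\le CNh\,\mu(|x-a|)\qquad\text{for all }a\in\overline\Omega,
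\end{equation}
where $\mu$ is the modulus of continuity of $(g_y,g_z)$ on $\overline\Gamma$.

Because $g(\cdot,y,z)$ is a support at $x$, we have $\psi_\eta+d\le w$ on $\overline\Omega$, with equality at $x$. In particular $d\le h/4$ on $G$, by \eqref{eq:A}. Take $a\in G$ nearest to $x$ in \eqref{eq:osc} and use \eqref{eq:A} again:
\[ w(x)=\psi_\eta(x)+d(x)\le\frac{w(x)+h}{4}+\frac h4+CNh\,\mu(\dist(x,G)). \]
That is,
\begin{equation}\label{eq:final}
 w(x)\le\Big(\frac23+CN\mu(\dist(x,G))\Big)h.
\end{equation}
Since $\mu$ is bounded, this gives $w(x)\le CNh$. Now $w$ is continuous on the compact set $\overline\Omega$ and has zero set $G$. So $\dist(x,G)\to0$ as $h\to0$, uniformly over the choices of $\eta$, $k$ and $x$. Returning to \eqref{eq:final}, we obtain $w(x)<h$ for small $h$. This proves \eqref{eq:pack}.

\medskip
\noindent\textit{Conclusion.}
By \eqref{eq:lower}, \eqref{eq:pack} and \eqref{eq:pinch}, for each $N$ there is $h>0$ with
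\[ cN|S_h|\le N|A_h|\le|H(Yu(S_h))|\le C\Lambda|S_h|. \]
The constants do not depend on $N$, so this fails for large $N$. Hence $G$ contains only one point of $\Omega$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} allows $U=\Omega$, so $g$ need not be defined for $x$ outside $\overline\Omega$. This is the source-side feature of \cite{FKM13} asked for at the end of \cite[Section 6]{Rankin}; on the target side we retain the convention that supports have $y\in V$. Convexity of $U$ is still relevant when LMP is to be deduced from the local condition A3w, as in \cite{Trudinger14,GK17}. Once LMP is known, it plays no further role.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Caffarelli90}
L.~A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of Math. (2) \textbf{131} (1990), 129--134.

\bibitem{Caffarelli92}
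L.~A. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. \textbf{5} (1992), 99--104.

\bibitem{ChenWang16}
S.~Chen and X.-J. Wang, \emph{Strict convexity and $C^{1,\alpha}$ regularity of potential functions in optimal transportation under condition A3w}, J. Differential Equations \textbf{260} (2016), 1954--1974.

\bibitem{FJ23}
A.~Figalli and Y.~Jhaveri, \emph{Regularity properties of monotone measure-preserving maps}, arXiv:2305.09001 (2023).

\bibitem{FKM13}
A.~Figalli, Y.-H. Kim and R.~J. McCann, \emph{H\"older continuity and injectivity of optimal maps}, Arch. Ration. Mech. Anal. \textbf{209} (2013), 747--795.

\bibitem{GK15}
N.~Guillen and J.~Kitagawa, \emph{On the local geometry of maps with $c$-convex potentials}, Calc. Var. Partial Differential Equations \textbf{52} (2015), 345--387.

\bibitem{GK17}
N.~Guillen and J.~Kitagawa, \emph{Pointwise estimates and regularity in geometric optics and other generated Jacobian equations}, Comm. Pure Appl. Math. \textbf{70} (2017), 1146--1220.

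\bibitem{Jeong20}
S.~Jeong, \emph{Synthetic MTW conditions and their equivalence under mild regularity assumption on the cost function}, arXiv:2010.14471 (2020).

\bibitem{JS22}
Y.~Jhaveri and O.~Savin, \emph{On the regularity of optimal transports between degenerate densities}, Arch. Ration. Mech. Anal. \textbf{245} (2022), 819--861.

\bibitem{Loeper09}
G.~Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. \textbf{202} (2009), 241--283.

\bibitem{OpenAI26}
OpenAI, \emph{Uniform bi-H\"older transport from weak MTW}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Rankin}
C.~Rankin, \emph{Strict $g$-convexity for generated Jacobian equations with applications to global regularity}, arXiv:2111.00448 (2021).

\bibitem{Trudinger14}
N.~S. Trudinger, \emph{On the local theory of prescribed Jacobian equations}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 1663--1681.

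\bibitem{Vetois15}
J.~V\'etois, \emph{Continuity and injectivity of optimal maps}, Calc. Var. Partial Differential Equations \textbf{52} (2015), 587--607.

\end{thebibliography}

\end{document}
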